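\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{On Xiao's conjecture over a fixed base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relative irregularity $q_f$ of a non-isotrivial fibration in curves of genus $g$, with $s$ singular fibres, over a curve of genus $b$. Setting $e=2b-2+s$, we show that either $q_f\leq 6e+6$ or $q_f\leq 1+\frac{e}{2e+1}(g-1)$. Hence the inequality $q_f\leq (g+1)/2$ conjectured by Xiao holds whenever $g\geq 12e+11$, with no assumption on the fibres, and it has only finitely many exceptions over a given punctured curve. We also determine, for every $b$ and $s$, the optimal asymptotic bound for $q_f/g$.
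\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:S\to B$ be a fibration of a smooth complex projective surface over a curve of genus $b$, with fibres of genus $g\geq 2$. Its relative irregularity $q_f=q(S)-b$ is the dimension of the fixed part of the Jacobians of the fibres. Beauville \cite{Bea82} showed that $q_f=g$ only if $S$ is birational to a product, and it is a classical problem to find how large $q_f$ can be when the fibres vary in moduli. For non-isotrivial $f$, Xiao proved that $q_f\leq(5g+1)/6$ \cite{Xia87a}. For $B=\bP^1$ he obtained in \cite{Xia87b} the stronger bound
\begin{equation}\label{eq:xiao}
q_f\leq \frac{g+1}{2},
\end{equation}
which he conjectured for every base. It holds when the fibres are hyperelliptic or bielliptic \cite{Cai98}, and when a certain Abel--Jacobi map vanishes \cite{Pir92}. However, Pirola \cite{Pir92} and Albano--Pirola \cite{AP16} found fibrations with $q_f=g/2+1$, and the conjecture has since been modified to $q_f\leq g/2+1$. Barja, Gonz\'alez-Alonso and Naranjo \cite{BGN18} proved that $q_f\leq g-c_f$, where $c_f$ is the Clifford index of the general fibre. This gives the modified conjecture when $c_f$ is maximal (see \cite{FNP18, GST19} for refinements).

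Here we leave the fibres arbitrary. As in the Shafarevich problem, we fix instead the curve $B$ and a finite set $\Sigma\subset B$ outside which $f$ is smooth. Xiao's problem then takes the following form.

\smallskip
{\bf Question 1.} Can \eqref{eq:xiao} fail in arbitrarily large genus over a given pair $(B,\Sigma)$?

\smallskip
{\bf Question 2.} What is the optimal bound for $q_f/g$ in large genus, in terms of $b$ and $\#\Sigma$?

\smallskip
We answer both questions. Throughout the paper we set
$$s=\#\Sigma,\qquad e=2b-2+s .$$
The base $B\setminus\Sigma$ of a smooth non-isotrivial family is hyperbolic, so we always have $e\geq 1$. The singular fibres are not required to be semistable or reduced.

\begin{theorem}\label{thm:main}
Let $f:S\to B$ be a non-isotrivial fibration of genus $g\geq 2$, smooth over $B\setminus \Sigma$. Then
$$q_f\leq \max\left\{6e+6,\ 1+\frac{e}{2e+1}(g-1)\right\}.$$
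\end{theorem}

\begin{corollary}\label{cor:xiao}
Xiao's inequality \eqref{eq:xiao} holds for every non-isotrivial fibration with $g\geq 12e+11$. Up to birational equivalence over $B$, only finitely many non-isotrivial fibrations smooth over $B\setminus\Sigma$, of all genera together, violate \eqref{eq:xiao}.
\end{corollary}

For fixed $\Sigma$ and large $g$, Theorem \ref{thm:main} improves on Xiao's bound even when $B=\bP^1$. Its coefficient is optimal when $s>0$, and it can be lowered slightly for Kodaira fibrations.

\begin{theorem}\label{thm:sharp}
Fix $b,s\geq 0$ with $e\geq1$, and let $f$ range over the non-isotrivial fibrations with base of genus $b$ and at most $s$ singular fibres. Then
$$\limsup_{g\to\infty}\frac{q_f}{g}=\frac{e}{2e+1}\quad\mbox{if } s>0,\qquad\qquad
\limsup_{g\to\infty}\frac{q_f}{g}=\frac{e}{2e+2}\quad\mbox{if } s=0 .$$
For $s>0$ the same value is obtained over each fixed pair $(B,\Sigma)$. For $B=\bP^1$ and any $\Sigma$ with $s\geq3$, the equality $q_f=\lfloor 1+\frac{e}{2e+1}(g-1)\rfloor$ occurs for infinitely many $g$.
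\end{theorem}

We do not prove the modified Xiao conjecture in full. Our results confine any counterexample to the range $g\leq 12e+10$, and they leave that range open.

\smallskip
The proof of Theorem \ref{thm:main} has a global part and a local part. The topology of $B\setminus\Sigma$ bounds $p_g(S)$ linearly in $g$ (Lemma \ref{lem:pg}). On the other hand, wedge products of $1$-forms make $p_g(S)$ quadratic in $q(S)$, unless most $1$-forms come from a second fibration $\varphi:S\to D$ (Lemma \ref{lem:cdf}). The fibres of $f$ are then coverings of $D$ whose branch points move, and the hyperbolicity of $D$ forces many branch points (Lemma \ref{lem:hurwitz}). This suffices when the coverings have degree at least $3$. In degree $2$, which is the extremal case, we also need precise control of the $1$-forms that come neither from $B$ nor from $D$. We bound their number by the degree of the branch curve over $D$, independently of the genera of $B$ and $D$ (Proposition \ref{prop:double}). This is done by differentiating their primitives at the moving branch points and applying Castelnuovo theory.

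\smallskip
The paper is organized as follows. The three lemmas just mentioned are proved in \S\ref{sec:prel}, where we also recall two classical bounds on curves. Double coverings are treated in \S\ref{sec:double}. In \S\ref{sec:proof} we deduce the results stated above.

\section{Preliminaries}\label{sec:prel}

We work over $\bC$. A fibration is a surjective morphism with connected fibres from a smooth projective surface to a smooth projective curve. We use freely the fact that a holomorphic $1$-form whose restriction to a smooth fibre is zero is pulled back from the base. In this section $f:S\to B$ is as in Theorem \ref{thm:main}, $F$ is a general fibre, and
$$a=g-q_f .$$

\subsection{The fixed part and the geometric genus}

The following estimate is of Arakelov type. We give a topological proof, which applies to arbitrary singular fibres.

\begin{lemma}\label{lem:pg}
We have $p_g(S)\leq b\,q_f+ae$.
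\end{lemma}

\begin{proof}
Let $j:B^\circ=B\setminus\Sigma\to B$ be the inclusion and let $\bV=j^*R^1f_*\bC$. By the global invariant cycle theorem and semisimplicity \cite[4.1.1, 4.2.6]{Del71}, we have $\bV=\bV_0\oplus\bW$. Here $\bV_0$ is constant with fibre $H^1(S,\bC)/f^*H^1(B,\bC)$, while $\bW$ has rank $2a$ and has neither invariants nor coinvariants. Taking Euler characteristics, we get
$$h^1(B,j_*\bW)\leq h^1(B^\circ,\bW)=2ae .$$
The map $R^1f_*\bC\to j_*\bV$ is surjective by the local invariant cycle theorem (see \cite{PS08}), and its kernel has finite support.

Let $L\subset H^2(S,\bC)$ be the space of classes of degree zero on every component of every fibre. The Leray spectral sequence gives
$$L/\bC[F]\simeq H^1(B,R^1f_*\bC)\simeq H^1(B,\bV_0)\oplus H^1(B,j_*\bW).$$
The subspace $M\subset L$ spanned by $[F]$ and $f^*H^1(B,\bC)\cup H^1(S,\bC)$ maps onto the first summand, so $\dim L/M\leq 2ae$. Both $L$ and $M$ are sub-Hodge structures of $H^2(S)$. We have $H^{2,0}(S)\subset L$, $h^{2,0}(M)\leq b\,q_f$ and $h^{2,0}(L/M)\leq \frac12\dim L/M$. The lemma follows.
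\end{proof}

\subsection{Isotropic subspaces and irrational pencils}

A subspace of $H^0(S,\Omega^1_S)$ is \emph{isotropic} if the wedge product vanishes on it. By the Castelnuovo--de Franchis theorem \cite[IV.5]{BHPV04}, an isotropic subspace of dimension at least $2$ is pulled back from the base of a fibration. When there is no such subspace, one classically obtains $p_g\geq 2q-3$ (see \cite{DL26} for the case of equality). We need a quadratic bound. To obtain it we choose a basis of $1$-forms by the minimization of Kempf and Ness \cite{KN79}, as in the theory of balanced metrics \cite{Don01}.

\begin{lemma}\label{lem:cdf}
Let $S$ be a smooth projective surface of irregularity $q\geq 3$. Then either $p_g(S)\geq q^2/4$, or there is a fibration $\varphi:S\to D$ over a curve of genus $h\geq q/2$ and $p_g(S)\geq h(q-h)$.
\end{lemma}

\begin{proof}
Set $V=H^0(S,\Omega_S^1)$. Suppose first that $V$ has an isotropic subspace of dimension at least $q/2$. It yields a fibration $\varphi:S\to D$ with $h\geq q/2$. Let $\beta_1,\dots,\beta_{q-h}$ span a complement of $\varphi^*H^0(D,K_D)$ in $V$. Their restrictions to a smooth fibre of $\varphi$ are independent. Hence a relation $\sum\varphi^*\alpha_j\wedge\beta_j=0$ with $\alpha_j\in H^0(D,K_D)$ forces every $\alpha_j$ to vanish, and $p_g(S)\geq h(q-h)$.

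Suppose now that there is no such subspace. Then the wedge product $\mu\in \mathrm{Hom}(\bigwedge^2V,H^0(S,K_S))$ is non-zero, and we claim that its $SL(V)$-orbit is closed. If not, by the Hilbert--Mumford criterion in the form of \cite[Theorem 4.2]{Bir71}, $\mu$ has a limit along a non-trivial one-parameter subgroup. This gives a basis $\omega_1,\dots,\omega_q$ and integers $w_1\geq\dots\geq w_q$, with $w_1>0$ and $\sum w_j=0$, such that $\omega_j\wedge\omega_l=0$ whenever $w_j+w_l>0$. Let $k=\lceil q/2\rceil$. If $w_1+w_k\leq0$, then $\sum w_j\leq (2k-2-q)w_1<0$, which is absurd. So $\omega_1\wedge\omega_j=0$ for $j\leq k$, and $\omega_1,\dots,\omega_k$ span an isotropic subspace. This contradiction proves the claim.

Give $H^0(S,K_S)$ the Hermitian product $\langle\sigma,\sigma'\rangle=\int_S\sigma\wedge\overline{\sigma'}$. By the claim, the quantity
$$T=\sum_{j,k}\|\omega_j\wedge\omega_k\|^2$$
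attains a positive minimum on the bases of $V$ with a given determinant. Fix a minimizing basis and declare it orthonormal. The derivative of $T$ vanishes along all traceless Hermitian matrices. Therefore the Hermitian matrix with entries $\sum_k\langle\omega_j\wedge\omega_k,\omega_l\wedge\omega_k\rangle$ is the scalar $T/q$. The closed real $(1,1)$-form $\theta=i\sum\omega_j\wedge\overline{\omega_j}$ does not depend on the orthonormal basis, and it satisfies
$$\int_S\theta^2=T,\qquad \int_S i\alpha\wedge\overline\alpha\wedge\theta=\frac Tq\quad\mbox{for every unit vector }\alpha\in V.$$
Let $\alpha,\beta\in V$ be orthonormal and put $\gamma=i\alpha\wedge\overline\alpha+i\beta\wedge\overline\beta$. The Hodge index theorem gives
\begin{equation}\label{eq:index}
2\|\alpha\wedge\beta\|^2=\int_S\gamma^2\leq\frac1T\Big(\int_S\gamma\wedge\theta\Big)^2=\frac{4T}{q^2}.
\end{equation}

Let $\{\sigma_\nu\}$ be an orthonormal basis of $H^0(S,K_S)$. Given $z\in S$, choose an orthonormal basis $\alpha,\beta,\dots$ of $V$ whose last $q-2$ members vanish at $z$. By Cauchy--Schwarz and \eqref{eq:index}, at the point $z$ we have
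$$\theta^2=2(\alpha\wedge\beta)\wedge\overline{(\alpha\wedge\beta)}\leq 2\|\alpha\wedge\beta\|^2\sum_\nu\sigma_\nu\wedge\overline{\sigma_\nu}\leq\frac{4T}{q^2}\sum_\nu\sigma_\nu\wedge\overline{\sigma_\nu}.$$
The two outer terms do not depend on $\alpha,\beta$. Integrating them over $S$ gives $T\leq 4Tp_g(S)/q^2$.
\end{proof}

\subsection{Fibres covering a fixed curve}\label{sec:cover}

Let $\varphi:S\to D$ be a second fibration, over a curve of genus $h\geq2$, whose restriction to $F$ has degree $d\geq1$. Let $\Gamma$ be the reduced union of those components of the ramification divisor of $(\varphi,f):S\to D\times B$ which dominate both $D$ and $B$. Let $m$ be the degree of $\Gamma$ over $D$.

\begin{lemma}\label{lem:hurwitz}
We have $m\geq1$, $d\geq2$ and $e(g-1)\geq(de+m)(h-1)$.
\end{lemma}

\begin{proof}
If $\Gamma$ were empty, the general fibres of $f$ would be degree $d$ coverings of $D$ branched over a fixed finite set. There are finitely many of these, so $f$ would be isotrivial. Thus $m\geq1$ and $d\geq2$.

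Let $C$ be the normalization of a component of $\Gamma$, with degrees $m_C$ over $D$ and $n_C$ over $B$. Consider a point of $C$ lying over $B\setminus\Sigma$, and choose coordinates $(z,t)$ near its image in $S$ with $f=t$. Since $\partial\varphi/\partial z$ vanishes on $\Gamma$, we have
$$d(\varphi|_C)=\frac{\partial\varphi}{\partial t}\,d(f|_C).$$
So at such a point $\varphi|_C$ is at least as ramified as $f|_C$. The ramification of $f|_C$ over $\Sigma$ has degree at most $n_Cs$. Comparing the Riemann--Hurwitz formulas for the two maps, we find
$$m_C(2h-2)\leq n_C(2b-2)+n_Cs=n_Ce .$$
Summing over the components gives $m(2h-2)\leq ne$, where $n$ is the degree of $\Gamma$ over $B$. The map $F\to D$ has at least $n$ ramification points, so $2g-2\geq d(2h-2)+n$. The two inequalities give the result.
\end{proof}

\subsection{Two bounds of Castelnuovo}

Both of the following statements are well known. For the second, compare \cite[\S2]{Poo07}.

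\begin{lemma}\label{lem:cast}
Let $C$ be a smooth projective curve.
\begin{itemize}
\item[(i)] Let $H$ be a divisor such that a base point free subsystem of $|H|$ maps $C$ birationally onto a non-degenerate curve in $\bP^N$, $N\geq2$. If $k\geq1$ and $H^0(C,K_C-(k-1)H)\neq0$, then $k(N-1)\leq\deg H-2$.
\item[(ii)] If $\bC(C)$ is generated by non-constant functions of degree at most $\ell$, then $C$ has genus at most $(\ell-1)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A general hyperplane section imposes independent conditions on the forms of degree $j$ as soon as $j(N-1)+1\geq\deg H$ \cite[III.2]{ACGH85}. For all such $j$ we get $h^1((j-1)H)=h^1(jH)$, and hence $h^1((j-1)H)=0$. So $j=k$ does not satisfy this inequality.

(ii) Adjoin the generators $z_1,z_2,\dots$ one at a time, and let $d_j$ be the index of $L_j=\bC(z_1,\dots,z_j)$ in $\bC(C)$. We show that $L_j$ has genus at most $(\ell/d_j-1)^2$, which is clear for $j=1$. Put $u=\ell/d_j\geq1$ and $\nu=d_j/d_{j+1}$. The function $z_{j+1}$ has degree at most $\nu u$ in $L_{j+1}$. By the Castelnuovo--Severi inequality, the genus of $L_{j+1}$ is at most $\nu(u-1)^2+(\nu-1)(\nu u-1)\leq(\nu u-1)^2$.
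\end{proof}

\section{The irregularity of double coverings}\label{sec:double}

In this section $B$ and $D$ have arbitrary genera $b$ and $h$.

\begin{proposition}\label{prop:double}
Let $f:S\to B$ and $\varphi:S\to D$ be fibrations such that $(\varphi,f):S\to D\times B$ has degree $2$. Let $R$ be the union of the components of the branch curve which dominate both factors, and assume that $R$ has degree $m\geq1$ over $D$. Then
$$q(S)-b-h\leq 2(m-1).$$
\end{proposition}

\begin{proof}
The covering involution of $\bC(S)$ acts on $H^0(S,\Omega^1_S)$, and the invariant forms are those pulled back from $D\times B$. So we must bound the dimension of the space $U$ of anti-invariant forms. We may assume that $U\neq0$.

Choose non-constant functions $x\in\bC(D)$ and $t\in\bC(B)$, and write each $\eta\in U$ as
$$\eta=c_\eta\,dx+c'_\eta\,dt .$$
The rational function $c_\eta$ is anti-invariant and does not depend on the choice of $t$. A non-zero $\eta\in U$ comes neither from $B$ nor from $D$. Hence $c_\eta\neq0$, and the restriction of $\eta$ to a smooth fibre of $\varphi$ is non-zero.

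Let $p\in D$ be a general point, meaning a point outside a suitable finite set. Then $x$ is a local coordinate at $p$, and $G_p=\varphi^{-1}(p)$ is a smooth connected double covering of $B$. Near $\{p\}\times B$ the branch curve is a disjoint union of graphs $t=\tau(x)$, where $t$ now denotes a local coordinate on $B$. For $m$ of these graphs $\tau'(p)\neq0$, and for the others $\tau$ is constant. Let $Z_p\subset B$ be the reduced divisor of degree $m$ cut out by the former.

At a ramification point of $G_p\to B$, the surface $S$ has coordinates $(x,y)$ with $t=\tau(x)+y^2$. There $\eta$ has a primitive $\sum_{j\geq0}u_j(x)y^{2j+1}$, and $c_\eta$ is its derivative with respect to $x$ at constant $t$. Thus
\begin{equation}\label{eq:local}
c_\eta=\sum_{j\geq0}\Big(u'_{j-1}-\frac{2j+1}{2}\,\tau'u_j\Big)y^{2j-1},\qquad u_{-1}=0 .
\end{equation}
In particular, the functions in
$$W_p=\{c_\eta|_{G_p}\ :\ \eta\in U\}$$
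have at most simple poles over $Z_p$ and no other poles. Let $\rho$ be the dimension of $W_p$ for general $p$. An anti-invariant function without poles is zero, so $1\leq\rho\leq m$.

\smallskip
{\bf\em Step 1: vanishing at the moving branch points.} We claim that for general $p$ there is an integer $k\geq0$ such that
\begin{equation}\label{eq:chain}
\dim U\leq\rho(k+1),\qquad\mbox{and}\qquad H^0(B,K_B-(k-1)Z_p)\neq0\ \mbox{ if }k\geq1 .
\end{equation}
Let $U_j\subset U$ consist of the forms $\eta$ such that $c_\eta$ vanishes to order at least $j$ along $G_p$. Let $k$ be the largest index with $U_k\neq0$.

Choose $\eta_1,\dots,\eta_\rho\in U$ giving a basis of $W_p$. They also give a basis at all nearby points of $D$. So for every $\eta\in U$ we have $c_\eta=\sum\lambda_i(x)c_{\eta_i}$ near $G_p$, and the $\lambda_i$ are holomorphic by Cramer's rule. The form $\eta$ lies in $U_j$ exactly when all the $\lambda_i$ vanish to order at least $j$ at $p$. Hence $\dim U_j/U_{j+1}\leq\rho$, which proves the first half of \eqref{eq:chain}.

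Now let $k\geq1$ and $0\neq\eta\in U_k$. At a point over $Z_p$, every coefficient in \eqref{eq:local} vanishes to order at least $k$ at $p$, while $\tau'(p)\neq0$. By induction on $j$, the function $u_j$ vanishes to order at least $k-j$ at $p$. Therefore $\eta|_{G_p}$ vanishes to order at least $2k$ at each point over $Z_p$. For $0\neq w\in W_p$, the form $w\,\eta|_{G_p}$ is then non-zero, invariant and holomorphic, and it vanishes to order at least $2k-1$ at these points. It descends to a non-zero section of $K_B-(k-1)Z_p$, as claimed.

\smallskip
{\bf\em Step 2: replacing $B$ by a quotient.} Let $V_p\subset\bC(B)$ be spanned by $1$ and the products $ww'$ with $w,w'\in W_p$. Then
\begin{equation}\label{eq:Vp}
V_p\subset H^0(B,\cO_B(Z_p)),\qquad \dim V_p-1\geq\max\{1,2\rho-2\}.
\end{equation}
Indeed $w^2$ is non-constant for $w\neq0$, and the products have at least $2\rho-1$ distinct orders at any point of $G_p$. Let $L_p\subset\bC(B)$ be the field generated by $V_p$. We use the following observation.

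\begin{itemize}
\item[$(\ast)$] If a subfield $\bC(B')\subset\bC(B)$ contains $L_p$ for infinitely many $p$, then all products $c_\eta c_{\xi}$ with $\eta,\xi\in U$ lie in $\bC(D\times B')$. In particular $\bC(B')$ contains every $L_p$.
\end{itemize}

To see this, take the trace of $c_\eta c_{\xi}\in\bC(D\times B)$ down to $\bC(D\times B')$ and divide by the degree. The result agrees with $c_\eta c_{\xi}$ on infinitely many curves $\{p\}\times B$, hence everywhere.

Apply $(\ast)$ to the field $\bC(B')$ generated by all the $L_p$. The functions $c_\eta$ then generate a quadratic extension of $\bC(D\times B')$ inside $\bC(S)$. Let $S'\to D\times B'$ be a smooth projective model of it. The surface $S$ is birational to $S'\times_{B'}B$, so both projections of $S'$ have connected fibres. The curve $R$ is the preimage of the corresponding curve for $S'$, whose degree $m'$ over $D$ therefore satisfies $1\leq m'\leq m$.

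Take $t\in\bC(B')$. The trace of $\eta\in U$ from $S$ to $S'$, divided by the degree, is a holomorphic anti-invariant form with the same coefficient $c_\eta$. Since $c_\eta$ determines $\eta$, this form pulls back to $\eta$. So $U$ is also the space of anti-invariant forms on $S'$, and we may replace $(S,B,m)$ by $(S',B',m')$. The fields $L_p$ do not change. By $(\ast)$, we can now assume that any infinite family of the $L_p$ generates $\bC(B)$.

\smallskip
{\bf\em Step 3: the bound.} There are two cases.

\smallskip
\emph{(a) The field $L_p$ has positive genus for uncountably many $p$.} A subfield of $\bC(B)$ of positive genus is determined by the corresponding quotient of the Jacobian of $B$, so there are only countably many such subfields. One of them equals $L_p$ for infinitely many $p$, and by Step 2 it is $\bC(B)$. Fix such a $p$.

The space $V_p$ maps $B$ birationally into $\bP^N$, where $N=\dim V_p-1$. As $b\geq1$, we have $N\geq2$, and hence $\rho\geq2$. Apply Lemma \ref{lem:cast}(i) to the smallest effective divisor $H\leq Z_p$ with $V_p\subset H^0(B,\cO_B(H))$. By \eqref{eq:chain} and \eqref{eq:Vp} we get $k(2\rho-3)\leq m-2$. This also holds for $k=0$, since $m\geq\rho\geq2$. Hence
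$$\dim U\leq\rho+\frac{\rho}{2\rho-3}(m-2).$$
The right-hand side equals $2m-2$ if $\rho=2$, and it is at most $\rho+m-2\leq2m-2$ if $\rho\geq3$.

\smallskip
\emph{(b) We have $L_p=\bC(z_p)$ for all but countably many $p$.} A space of rational functions on $\bP^1$ of dimension $N+1$ has a common polar divisor of degree at least $N$. So \eqref{eq:Vp} gives
$$\deg z_p\leq\ell:=\left\lfloor\frac{m}{\max\{1,2\rho-2\}}\right\rfloor .$$
The $z_p$ generate $\bC(B)$, and Lemma \ref{lem:cast}(ii) yields $b\leq(\ell-1)^2$.

If $m=1$, then $w^2$ has degree one on $B$ for $0\neq w\in W_p$. Then $\bC(G_p)=\bC(w)$ and $G_p$ has no holomorphic $1$-forms, contradicting $U\neq0$. So $m\geq2$. If $k=0$, then $\dim U\leq\rho\leq m\leq 2m-2$. If $k\geq1$, then \eqref{eq:chain} gives $b\geq1$, so $\ell\geq2$, and
$$(k-1)m\leq2b-2\leq2\ell(\ell-2).$$
For $\rho=1$ we have $\ell=m$, and so $\dim U\leq k+1\leq2m-2$. For $\rho\geq2$ we have $m\geq2\ell(\rho-1)$, so $k-1\leq(\ell-2)/(\rho-1)$ and
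$$\dim U\leq\rho(k+1)\leq2\rho+2(\ell-2)\leq2\ell(\rho-1)\leq m\leq2m-2 .\qedhere$$
\end{proof}

\section{Proof of the main results}\label{sec:proof}

Let $f$ be as in Theorem \ref{thm:main}, and suppose that $q_f\geq6e+7$. Since $b\leq e/2+1$, we have $q_f>b$. We apply Lemma \ref{lem:cdf} with $q=q_f+b$, and define a number $\delta$ in each of its two alternatives.

\begin{itemize}
\item[(A)] If $p_g(S)\geq q^2/4$, set $\delta=(q_f-b)/2$.
\item[(B)] Otherwise there is a fibration $\varphi:S\to D$ with $h\geq q/2>b$. As $h>b$, it does not factor through $f$, so we are in the setting of \S\ref{sec:cover}. The forms pulled back from $D$ restrict injectively to $F$, whence $h\leq q_f$. Set $\delta=q_f-h$.
\end{itemize}
In both alternatives $p_g(S)\geq(q_f-\delta)(b+\delta)$. Together with Lemma \ref{lem:pg} this gives
\begin{equation}\label{eq:key}
\delta\,(q_f-b-\delta)\leq ae,\qquad 0\leq\delta\leq\frac{q_f-b}{2}.
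\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $Q=q_f-1$, and suppose for a contradiction that
\begin{equation}\label{eq:contra}
Q\geq6e+6\qquad\mbox{and}\qquad(2e+1)Q>e(g-1).
\end{equation}
Since $g-1=Q+a$, the second condition says that $ae<(e+1)Q$. Let $\delta_0=eQ/(3e+1)$. From $q_f-b\geq Q-e/2$ we get $\delta_0<Q/3\leq(q_f-b)/2$. Moreover
$$Q-\delta_0\geq\frac{(2e+1)(6e+6)}{3e+1}>4e+\frac{14}{3},$$
and therefore
$$\delta_0(q_f-b-\delta_0)>\frac{eQ}{3e+1}\Big(\frac{7e}{2}+\frac{14}{3}\Big)>(e+1)Q>ae .$$
The middle inequality reduces to $e^2/2+2e/3>1$, which holds for $e\geq1$.

The function $u\mapsto u(q_f-b-u)$ is increasing for $u\leq(q_f-b)/2$, so \eqref{eq:key} implies $\delta<\delta_0$. This excludes (A). In (B) we have $h-1=Q-\delta>Q-\delta_0$. Since $(2e+1)\delta_0=e(Q-\delta_0)$, it follows that
\begin{equation}\label{eq:h}
h-1>4e+2,\qquad e(h-1)>(2e+1)\delta .
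\end{equation}
Let $d\geq2$ and $m\geq1$ be as in Lemma \ref{lem:hurwitz}.

\smallskip
{\bf\em Case 1: $d\geq3$.} By Lemma \ref{lem:hurwitz} and \eqref{eq:h},
$$e(g-1)\geq(3e+1)(h-1)>(2e+1)(h-1+\delta)=(2e+1)Q,$$
contradicting \eqref{eq:contra}.

\smallskip
{\bf\em Case 2: $d=2$.} The curve $\Gamma$ maps birationally onto the curve $R$ of Proposition \ref{prop:double}, so the two definitions of $m$ agree. That proposition gives $\delta=q(S)-b-h\leq2(m-1)$. By \eqref{eq:h} we then have $(m-1)(h-1)\geq(2e+1)\delta$, and Lemma \ref{lem:hurwitz} yields
$$e(g-1)\geq(2e+1)(h-1)+(m-1)(h-1)\geq(2e+1)Q .$$
This again contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:xiao}]
The second term of the maximum in Theorem \ref{thm:main} is always smaller than $(g+1)/2$, and the first is at most $(g+1)/2$ when $g\geq12e+11$. For each of the remaining genera there are finitely many smooth non-isotrivial families over $B\setminus\Sigma$, by the theorem of Parshin and Arakelov \cite{Par68, Ara71}.
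\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The examples are instances of the construction of Kodaira, Atiyah and Parshin \cite{Kod67, Ati69, Par68}. Let $B_1\to B$ be the \'etale covering of degree $4^b$ with group $H_1(B,\bZ/2)$. Let $\psi:D\to B$ be a covering of degree $n$ which factors through $B_1$, where $D$ has genus $h\geq2$. Then $\psi^*$ vanishes on $H^1(B,\bZ/2)$. So the $H^1\otimes H^1$ K\"unneth component of the graph $\Gamma_\psi\subset D\times B$ is divisible by $2$.

Let $\Delta$ be a reduced sum of such graphs and of fibres of the two projections, having even degree over each factor. Its class is then divisible by $2$ in $H^2(D\times B,\bZ)$, hence in $\mathrm{Pic}(D\times B)$. Let $S$ be the minimal resolution of a double covering of $D\times B$ branched along $\Delta$. If $\Delta$ is \'etale over $B\setminus\Sigma$, the fibration $f:S\to B$ is smooth there, and $q_f\geq h$. Its smooth fibres are double coverings of $D$ with varying branch locus. By de Franchis' theorem a fixed curve has finitely many non-constant maps to $D$, so $f$ is not isotrivial.

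\smallskip
{\bf\em Case 1: $s>0$.} The upper bound is Theorem \ref{thm:main}. For the lower bound, fix any $(B,\Sigma)$. The preimage $\Sigma_1\subset B_1$ of $\Sigma$ has $4^bs\geq3$ points. For every large prime $\ell$ there is a cyclic covering $D\to B_1$ of degree $\ell$ branched exactly over $\Sigma_1$. Then $n=4^b\ell$ and $2h-2=ne-4^bs$. Choose $t_0\in\Sigma$ and $x_0\in\psi^{-1}(t_0)$. Let $\varepsilon\in\{0,1\}$ have the parity of $n$, and take
$$\Delta=\Gamma_\psi+D\times\{t_0\}+\varepsilon\,(\{x_0\}\times B).$$
This divisor is \'etale over $B\setminus\Sigma$, and it has degree $2$ over $D$ and $n+\varepsilon$ over $B$. We get $2g-2=2(2h-2)+n+\varepsilon$, that is,
$$e(g-1)=(2e+1)(h-1)+\frac{4^bs+\varepsilon e}{2}.$$
So $h/g\to e/(2e+1)$ as $\ell\to\infty$. If $b=0$, the last summand equals $e+1<2e+1$. Then $h=\lfloor1+\frac{e}{2e+1}(g-1)\rfloor$, and $q_f=h$ for large $\ell$ by Theorem \ref{thm:main}.

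\smallskip
{\bf\em Case 2: $s=0$.} Here $e/(2e+2)\geq1/3$, so for the upper bound it is enough to consider a sequence of fibrations with $g\to\infty$ and $q_f\geq g/4$. By \eqref{eq:key} we have $\delta(q_f-b)\leq2ae\leq6e\,q_f$. So $\delta$ stays bounded, and (B) holds for large $g$.

Suppose that $d=2$. No curve $D\times\{t\}$ lies in the branch locus, because the fibres of $f$ are reduced. The general fibre of $\varphi$ is thus a double covering of $B$ with exactly $m$ branch points, so $m$ is even and $de+m\geq2e+2$. The last inequality also holds if $d\geq3$. By Lemma \ref{lem:hurwitz},
$$q_f=h+\delta\leq\frac{e}{2e+2}(g-1)+1+\delta ,$$
which proves the upper bound.

For the lower bound, let $B$ be the curve $y^2=x^{2b+2}-1$. If $\zeta\neq1$ and $\zeta^{b+1}=1$, the automorphism $\sigma(x,y)=(\zeta x,-y)$ has no fixed points. Take \'etale coverings $D\to B_1$ of growing degree, and let $\Delta=\Gamma_\psi+\Gamma_{\sigma\psi}$. The two graphs are disjoint, so $\Delta$ is \'etale over $B$. We have $2h-2=ne$ and $g-1=2(h-1)+n$, and therefore $e(g-1)=(2e+2)(h-1)$.
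\end{proof}

\begin{remark}
Theorem \ref{thm:main} does not extend to flat holomorphic forms with monodromy. For $n$ prime to $3$, the curves $y^n=x(x-1)(x-t)$ have genus $g=n-1$ and form a smooth family over $\bP^1\setminus\{0,1,\infty\}$, so that $e=1$. Over this open curve their Hodge bundle contains a flat unitary subbundle of rank $2\lfloor n/3\rfloor$ (see \cite{CD16}), which is about $2g/3$. By contrast, Theorem \ref{thm:main} gives $q_f\leq\max\{12,(g+2)/3\}$ for every non-isotrivial fibration smooth over the same base.
\end{remark}

\end{document}
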